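\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb,amsmath,amsfonts,amstext,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}

\title{{\bf Approximating optimal bundles in second-price auctions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\allowdisplaybreaks

\begin{abstract}
We consider the optimal bundling problem of Ghosh et al.~(WINE 2007), which is also the problem of finding a revenue-maximizing deterministic signaling scheme for a second-price auction. An instance is a non-negative $n\times m$ matrix that lists the values of $n$ additive bidders for $m$ items. A {\em bundling} is a partition of the items, and each part is sold at the second highest value that a bidder has for it. The goal is a bundling of maximum revenue. The problem was known to be strongly NP-hard and approximable within $1/2$. We give a randomized $0.768$-approximation algorithm for all instances, and a simpler $0.809$-approximation algorithm for markets in which every bidder accounts for a small fraction of the welfare. We also prove that no ratio above $53/54$ is possible unless $\mathrm{P}=\mathrm{NP}$, so the problem has no polynomial-time approximation scheme. The algorithms treat bundling as welfare maximization in which the agents are pairs of bidders.
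\end{abstract}

\section{Introduction} \label{sec:intro}

Our subject is the \textit{optimal bundling problem}, introduced by Ghosh, Nazerzadeh, and Sundararajan \cite{GNS07}. The input is a non-negative rational $n\times m$ matrix with $n\geq 2$, whose entry $v_{ij}$ is the value of bidder $i$ for item $j$. A {\em bundle} is a set $S\subseteq [m]$ of items, and bidder $i$ values it at $v_i(S)=\sum_{j\in S}v_{ij}$. A second-price auction for $S$ raises the second highest of these values, namely
\begin{eqnarray}\label{eq:rev}
\rev(S) &=& \max_{i\neq k}\ \min\{v_i(S),v_k(S)\}.
\end{eqnarray}
A {\em bundling} is a partition of $[m]$ into bundles, and its {\em revenue} is the sum of $\rev(S)$ over its bundles. The task is to compute a bundling whose revenue is as high as possible. We denote the optimal revenue by $\OPT$.

Ghosh et al.~\cite{GNS07} show that the problem is strongly NP-hard and give a $1/2$-approximation algorithm. To our knowledge, neither result has been improved, and it has remained open whether the ratio $1/2$ can be beaten and whether an approximation scheme exists. The problem comes from online advertising, where an impression has one of $m$ types and only the seller observes the type. If she reveals it, few advertisers may compete for the impression. If she conceals it, the advertisers bid their average values. More generally, she can commit to a partition of the types and announce the part that contains the realized type. When $v_{ij}$ is the probability of type $j$ times the value of advertiser $i$ for it, the expected revenue of this deterministic signaling scheme is the revenue of the corresponding bundling.

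Bundling in auctions was studied by Palfrey \cite{P83}, and Levin and Milgrom \cite{LM10} discuss its role in advertising markets. Emek et al.~\cite{EFGPT12} and, independently, Miltersen and Sheffet \cite{MS12} allow the signal to be randomized, which amounts to splitting items among bundles. An optimal scheme can then be found by linear programming. However, it may earn twice as much as the best bundling \cite{MS12}, so this linear program cannot certify a ratio above $1/2$. Dughmi et al.~\cite{DIR14} prove hardness of approximation when the number of signals is limited; no such limit is present here. Feldman et al.~\cite{FTW14} and Badanidiyuru et al.~\cite{BBX18} study variants with several mediators and with random valuations, respectively.

Also related is the work of Abed, Caragiannis, and Voudouris \cite{ACV18} on a different signaling problem, the asymmetric binary matrix partition problem of Alon et al.~\cite{AFGT13}. They observe that a solution is determined by the row through which each column contributes to the objective. This turns their problem into welfare maximization, with one agent per row and an explicit valuation that has an additive term and a term for a mixed bundle. They also analyze a two-phase algorithm, whose second phase completes a partial solution, by means of a small linear program and its dual.

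In this work, we view optimal bundling as welfare maximization too, and answer both questions above. We present a randomized polynomial-time $0.768$-approximation algorithm for all instances, and we prove that approximation within any ratio above $53/54$ is NP-hard. When each bidder accounts for only a small fraction of the optimal welfare, a simpler algorithm comes arbitrarily close to the ratio $(1+\sqrt5)/4>0.809$. The exact approximation threshold remains open. The running time of the general algorithm is a polynomial of very high degree.

Since two bidders determine a second price, our agents are pairs of bidders. Their valuations again consist of an additive term and a coupling term. Unlike those in \cite{ACV18}, they are not submodular, so algorithms for submodular welfare do not apply. Instead, we round a linear relaxation of the welfare problem with exponential clocks, a technique that goes back to Kleinberg and Tardos \cite{KT02} (see also \cite{BNS13}). We keep the bundles that are formed early and complete the solution with the pairing procedure of Ghosh et al. This completion fails for the items of a bidder who dominates the market. For such bidders we add a repair step, in which an item that a bundle has lost is replaced by other items that the same bidder likes.

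Section \ref{sec:prelim} contains definitions, an example, and the formulation as welfare maximization. Section \ref{sec:small} treats markets with small bidders, and Section \ref{sec:general} treats general markets. The hardness result is in Section \ref{sec:hard}.

\section{Preliminaries} \label{sec:prelim}

Let $a_j$ and $b_j$ be the highest and the second highest entry of column $j$, so that $\rev(\{j\})=b_j$. We fix a bidder with value $a_j$ and call her the {\em owner} of item $j$. For a quantity indexed by items we use additive notation, as in $a(S)=\sum_{j\in S}a_j$. Let $M_i$ be the set of items owned by bidder $i$ and let $W_i=a(M_i)$. We number the bidders so that $W_1\geq W_2\geq\dots\geq W_n$, and we define
$$\Gamma=W_2+\dots+W_n.$$
The optimal welfare is $W_1+\Gamma$. For instance, in the matrix
$$\left(\begin{array}{c c c c}
2&0&1&0\\
0&2&0&1\\
1&0&2&0\\
0&1&0&2
\end{array}\right)$$
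bidder $j$ owns item $j$, every item has $a_j=2$ and $b_j=1$, and $\Gamma=6$. The table compares four bundlings.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
bundling & prices & revenue\\
\hline
$\{1,2,3,4\}$ & $3$ & $3$\\
\hline
$\{1\}$, $\{2\}$, $\{3\}$, $\{4\}$ & $1,1,1,1$ & $4$\\
\hline
$\{1,2\}$, $\{3,4\}$ & $2,2$ & $4$\\
\hline
$\{1,3\}$, $\{2,4\}$ & $3,3$ & $6$\\
\hline
\end{tabular}
\end{center}

\noindent The third bundling makes two owners compete in each bundle and collects half of the welfare. The fourth does better because each of the two competitors also has some value for the item of the other.

A {\em two-sided bundle} for bidders $i\neq k$ is a set $B=P\cup Q$ with non-empty {\em sides} $P\subseteq M_i$ and $Q\subseteq M_k$. The {\em cross value} of an item in $B$ is $c_j=v_{kj}$ if $j\in P$ and $c_j=v_{ij}$ if $j\in Q$. Its {\em gap} is $\delta_j=a_j-c_j$. Both depend on $B$, which will be clear from the context, and we always have $c_j\leq b_j$. Since $v_i(B)=c(B)+\delta(P)$ and $v_k(B)=c(B)+\delta(Q)$, equation (\ref{eq:rev}) gives $\rev(B)\geq R(B)$, where
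\begin{eqnarray}\label{eq:R}
R(B) &=& c(B)+\min\{\delta(P),\delta(Q)\}.
\end{eqnarray}
The same bound holds for every subset of $B$, even one with an empty side. The next lemma shows that singletons and two-sided bundles suffice. Miltersen and Sheffet \cite{MS12} establish the corresponding structure for randomized schemes.

\begin{lemma}\label{lem:structure}
Every instance has an optimal bundling with the following properties:
\begin{enumerate}
\item[P1.] Each bundle is a singleton or is two-sided, and each pair of bidders has at most one two-sided bundle.
\item[P2.] The revenue equals the sum of $b_j$ over the singletons $\{j\}$ plus the sum of $R(B)$ over the two-sided bundles $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an optimal bundling. Label each bundle $S$ by a pair $i,k$ that attains the maximum in (\ref{eq:rev}), and count it at $\min\{v_i(S),v_k(S)\}$. If neither $i$ nor $k$ owns an item $j\in S$, then $b_j\geq\max\{v_{ij},v_{kj}\}$. Hence turning $j$ into a singleton, counted at $b_j$, does not lower the total. If all the remaining items of $S$ have the same owner, say $i$, then $v_k(S)\leq b(S)$, and we turn them into singletons as well. Finally, merging two bundles with the same label does not lower the total, because a minimum of additive functions is superadditive. The resulting total is at least $\OPT$, and it is at most the revenue of the resulting bundling.
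\end{proof}

By Lemma \ref{lem:structure}, optimal bundling is a {\em welfare maximization problem}. There is one agent for each pair of bidders, with valuation (\ref{eq:R}), and one additive agent with values $b_j$. The items are to be allocated so as to maximize the total value. The valuation $R$ is submodular in each side when the other side is fixed, but the two sides are complements. In the example, the pair of bidders $1,3$ has value $1$ for each of the items $1$ and $3$, and value $3$ for both.

At least one side of a two-sided bundle is not owned by bidder $1$, so the minimum in (\ref{eq:R}) is at most $\Gamma$. In particular, selling the items separately is optimal when $\Gamma=0$, and we assume from now on that $\Gamma>0$. We will complete partial bundlings with the following procedure.

\begin{lemma}[Ghosh et al.~\cite{GNS07}]\label{lem:pairing}
Any set $U$ of items can be partitioned in polynomial time into bundles of total revenue at least $\frac12a(U)-\frac12\max_i a(U\cap M_i)$. In particular, $\Gamma\leq 2\,\OPT$.
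\end{lemma}

\begin{proof}
Sort the sets $U\cap M_i$ so that their values $w_1\geq w_2\geq\cdots$ under $a$ are non-increasing. Join the first with the second, the third with the fourth, and so on. The revenue is at least $w_2+w_4+\cdots\geq\frac12(w_2+w_3+w_4+\cdots)$.
\end{proof}

We now define a relaxation of the welfare problem. Fix $\epsilon\in(0,1/2]$ such that $1/\epsilon$ is an integer, and let $\theta=\epsilon\Gamma/m$. For a two-sided bundle $B=P\cup Q$, let $g_j$ be the gap $\delta_j$ rounded down to a multiple of $\theta$, and put
$$C_B=c(B),\qquad D_B=\min\{g(P),g(Q)\}.$$
Then $R(B)-\theta|B|\leq C_B+D_B\leq R(B)$. The {\em welfare LP} has a variable $x_j$ for each singleton and a variable $x_B$ for each two-sided bundle:
\begin{eqnarray*}
&\mbox{maximize } & \sum_j b_jx_j+\sum_B (C_B+D_B)x_B\\
&\mbox{subject to: } & x_j+\sum_{B\ni j}x_B=1,\quad j\in[m]\\
& & x\geq 0
\end{eqnarray*}

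\begin{lemma}\label{lem:lp}
The value of the welfare LP is at least $\OPT-\epsilon\Gamma$. An optimal solution with polynomially many non-zero variables can be computed in time polynomial in the input size and $1/\epsilon$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:structure}. For the second, it suffices to separate over the dual constraints in polynomial time \cite{GLS88}. Given prices $q_j$, we first check that $q_j\geq b_j$ for all $j$. If so, all the costs $q_j-c_j$ are non-negative, and it remains to look for a bundle $B$ with $\sum_{j\in B}(q_j-c_j)<D_B$. We try every pair of bidders and each of the $m/\epsilon$ multiples $D$ of $\theta$ in $(0,\Gamma]$. For each of the two sides, dynamic programming over the multiples of $\theta$ up to $D$ finds a cheapest set whose rounded gaps sum to at least $D$, if there is one. A violated constraint exists exactly when, in some trial, the two sets together cost less than $D$.
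\end{proof}

Finally, we distribute $D_B$ over each side of $B$. We scan the side in an arbitrary order and give item $j$ the {\em share} $d_j$, equal to the smaller of $g_j$ and the part of $D_B$ that has not been distributed yet. Then
\begin{align}\label{eq:shares}
d(P)=d(Q)=D_B \qquad\mbox{and}\qquad a_j\geq c_j+d_j\ \mbox{ for all } j\in B.
\end{align}
Moreover, each side has at most one item with $0<d_j<g_j$.

\section{The case of small bidders} \label{sec:small}

Here we analyze an algorithm whose guarantee has an additive loss of $W_1/2$. The loss is negligible when every bidder accounts for a small fraction of the welfare.

The algorithm solves the welfare LP and views every positive variable $x_r$ as a {\em request} $r$ for the corresponding items. Each request draws an independent {\em clock}, which is exponentially distributed with rate $x_r$. Item $j$ is {\em captured} by the request $r_j$ that has the smallest clock among those containing $j$, and we denote this clock by $t_j$. The rates of these requests sum to $1$. Hence $t_j$ is exponential with rate $1$, it is independent of $r_j$, and
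\begin{align}\label{eq:capture}
\Pr[r_j=r,\ t_j\leq T]=x_r(1-e^{-T})\qquad\mbox{for } j\in r.
\end{align}
We treat the clocks as exact real numbers. Sampling them with polynomially many bits changes the outcome with arbitrarily small probability.

The algorithm has a parameter $T>0$ and two phases. In the {\em allocation phase}, every item captured by a singleton request is sold alone. If a two-sided request has clock at most $T$, the items it captures are sold as one bundle. If its clock exceeds $T$, they are set aside. In the {\em completion phase}, the items that were set aside are bundled according to Lemma \ref{lem:pairing}.

The {\em credit} of a request is the revenue of the bundle it forms, plus $a_j/2$ for each item $j$ that it sets aside. By Lemma \ref{lem:pairing}, the revenue of the algorithm is at least the total credit minus $W_1/2$. A singleton request has expected credit $b_jx_j$. For the other requests, we write $p=1-e^{-T}$ and obtain the following bound.

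\begin{lemma}\label{lem:credit}
The expected credit of a two-sided request $B$ is at least
$$x_B\left(p\,C_B+\Big(p-\frac{p^2}{2}\Big)D_B+\frac{1-p}{2}\,a(B)\right).$$
\end{lemma}

\begin{proof}
Let $P'\subseteq P$ and $Q'\subseteq Q$ consist of the items that $B$ captures by time $T$. Both $d(P')$ and $d(Q')$ lie in $[0,D_B]$. So, by (\ref{eq:R}), the bundle $P'\cup Q'$ has revenue at least
$$c(P'\cup Q')+\min\{d(P'),d(Q')\}\ \geq\ c(P'\cup Q')+\frac{d(P')\,d(Q')}{D_B},$$
where the fraction is read as $0$ if $D_B=0$. By (\ref{eq:capture}), the first term has expectation $px_BC_B$, and the items set aside contribute $(1-p)x_Ba(B)/2$ in expectation.

Consider $j\in P$ and $j'\in Q$. The requests that contain at least one of them have total rate $\lambda\leq2$. Both items are captured by $B$ by time $T$ exactly when the clock of $B$ is the smallest among these requests and is at most $T$. The probability of this event is
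$$\int_0^Tx_Be^{-\lambda t}\,dt\ \geq\ x_B\frac{1-e^{-2T}}{2}\ =\ x_B\Big(p-\frac{p^2}{2}\Big).$$
Multiplying by $d_jd_{j'}$ and summing gives $\E[d(P')d(Q')]\geq x_B(p-p^2/2)D_B^2$.
\end{proof}

The two phases are good for different bundles. The allocation phase recovers more of $C_B$ than of $D_B$, and the completion phase does the opposite, because (\ref{eq:shares}) implies $a(B)\geq C_B+2D_B$. After scaling so that $C_B+D_B=1$, the worst case is described by the following linear program, which we call $\mathrm{LP}(p)$:
\begin{eqnarray*}
&\mbox{minimize } & p\,C+\Big(p-\frac{p^2}{2}\Big)D+\frac{1-p}{2}\,A\\
&\mbox{subject to: } & C+D=1\\
& & A-C-2D\geq0\\
& & A,C,D\geq0
\end{eqnarray*}

\begin{lemma}\label{lem:golden}
Let $\kappa=(1+\sqrt5)/4$, and choose $T$ so that $p=(\sqrt5-1)/2$. Then the expected credit of a two-sided request $B$ is at least $\kappa\,x_B(C_B+D_B)$.
\end{lemma}

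\begin{proof}
By Lemma \ref{lem:credit}, it is enough to show that $\mathrm{LP}(p)$ has value at least $\kappa$. Its dual is
\begin{eqnarray*}
&\mbox{maximize } & \alpha\\
&\mbox{subject to: } & \alpha-\beta\leq p\\
& & \alpha-2\beta\leq p-p^2/2\\
& & 0\leq\beta\leq(1-p)/2
\end{eqnarray*}
The point $\beta=(1-p)/2$, $\alpha=\min\{(1+p)/2,\ 1-p^2/2\}$ is feasible. Our choice of $p$ satisfies $p^2=1-p$, so both terms of the minimum equal $\kappa$.
\end{proof}

Summing over the requests gives the result of this section.

\begin{theorem}\label{thm:small}
The algorithm runs in time polynomial in the input size and $1/\epsilon$, and its expected revenue is at least $(\kappa-2\epsilon)\OPT-W_1/2$. If $W_1$ is at most an $\epsilon$ fraction of the optimal welfare, it is a $(\kappa-4\epsilon)$-approximation algorithm, where $\kappa>0.809$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:lp} and \ref{lem:golden}, the expected total credit is at least $\kappa(\OPT-\epsilon\Gamma)\geq(\kappa-2\epsilon)\OPT$. If $W_1\leq\epsilon(W_1+\Gamma)$, then $W_1/2\leq\epsilon\Gamma\leq2\epsilon\,\OPT$.
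\end{proof}

\section{The general case} \label{sec:general}

We now drop the assumption on the bidders. The additive loss in Theorem \ref{thm:small} cannot be removed by a better rounding of the same relaxation.

\begin{lemma}
There is an instance with $\OPT=1$ whose welfare LP has value at least $3/2-\epsilon$.
\end{lemma}

\begin{proof}
Take the $3\times3$ identity matrix. A singleton has revenue $0$ and any larger bundle has revenue $1$, so $\OPT=1$. Setting $x_B=1/2$ for each of the three pairs of items gives value at least $\frac32(1-\theta)=\frac32-\epsilon$.
\end{proof}

We will therefore single out a constant number of large bidders. Bundles between two of them are handled by partial enumeration. The main difficulty lies in bundles between a large and a small bidder, since the items of the large bidder cannot be left to the completion phase.

Let $L$ be the least integer with $(1+\epsilon)^L\geq1/\epsilon$, and let $N=24(L+1)/\epsilon$. Define $K_0=1$ and $K_{s+1}=N^3K_s^2$. The intervals $(K_s,K_{s+1}]$ are disjoint, so for some $s<1/\epsilon$ the values $W_i$ with $K_s<i\leq K_{s+1}$ sum to at most $\epsilon\Gamma$. Fix such an $s$, and write $K=K_s$, $K'=K_{s+1}$, and $W=\Gamma/K'$. Bidder $i$ is {\em large} if $i\leq K$, {\em medium} if $K<i\leq K'$, and {\em small} otherwise. The numbers $K$ and $K'$ are bounded by a function of $\epsilon$. Since $(i-1)W_i\leq\Gamma$, we have
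\begin{align}\label{eq:W}
W_i\leq W\ \mbox{ for every small bidder } i,\qquad\mbox{and}\qquad K^2W=\Gamma/N^3.
\end{align}

\paragraph{The relaxation.} We keep the singleton variables of the welfare LP. We keep $x_B$ if both bidders of $B$ are small, and also if one is large and the other is small. In the latter case we call $B$ {\em hybrid}, and $P$ always denotes the side of the large bidder. By (\ref{eq:W}), a hybrid bundle has $D_B\leq W$.

For distinct large bidders $h,k$ and an item $j\in M_h$, the {\em transfer} $(j,k)$ places $j$ in the bundle of the pair $h,k$. Let $g_{jk}$ be $a_j-v_{kj}$ rounded down to a multiple of $\theta$. The transfer gets a variable $y_{jk}\geq0$, which is added to the left-hand side of the constraint of item $j$ and has objective coefficient $v_{kj}$. Each unordered pair $h,k$ of large bidders gets a variable $z_{hk}\geq0$ with objective coefficient $1$ and the constraints
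$$z_{hk}\leq\sum_{j\in M_h}g_{jk}y_{jk},\qquad z_{hk}\leq\sum_{j\in M_k}g_{jh}y_{jh}.$$
A transfer is {\em heavy} if $g_{jk}>W$. A {\em guess} is a set of at most $3K'$ heavy transfers of distinct items. Given a guess, we fix $y_{jk}=1$ for its members and $y_{jk}=0$ for all other heavy transfers. For fixed $\epsilon$ there are polynomially many guesses, and each resulting program can be solved as in Lemma \ref{lem:lp}. We select a solution of the highest value over all guesses, and denote this value by $\Lambda$.

\begin{lemma}\label{lem:guess}
We have $\Lambda\geq\OPT-2\epsilon\Gamma$. Furthermore, the selected solution satisfies
\begin{align}\label{eq:total}
\sum_Bx_BD_B+\sum_{\{h,k\}}z_{hk}\leq\Gamma.
\end{align}
\end{lemma}

\begin{proof}
Start from the bundling of Lemma \ref{lem:structure}, and break every two-sided bundle of a medium bidder into singletons. By (\ref{eq:R}), the loss for such a bundle is at most the value under $a$ of a side owned by a medium bidder, so the total loss is at most $\epsilon\Gamma$. Rounding the gaps loses at most another $\epsilon\Gamma$.

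In a bundle $B$ of two large bidders $h,k$, turn the items of share $0$ into singletons. Represent the other items by transfers, and set $z_{hk}=D_B$. This is feasible and loses nothing. On each side, all but at most one of the transferred items have a share equal to their rounded gap, so at most $D_B/W+1$ of the transfers are heavy. The values $D_B$ sum to at most $\Gamma$. Hence there are at most $2\Gamma/W+K^2\leq3K'$ heavy transfers, and they form a guess.

For (\ref{eq:total}), bound each term using a side that bidder $1$ does not own. This charges at most $a_jx_B$ or $a_jy_{jk}$ to an item $j\notin M_1$, and the constraint of $j$ limits its total charge to $a_j$.
\end{proof}

\paragraph{The algorithm.} Let $\rho$ be the solution in $(0,1)$ of
$$e^{-\rho}=2(1-\rho).$$
The function $e^{-t}-2(1-t)$ is increasing on $[0,1]$, and evaluating it shows that $0.768<\rho<0.769$.

Let $B=P\cup Q$ be hybrid. An item $j\in P$ is {\em active} in $B$ if $b_j<3d_j$, and $P^*$ denotes the set of active items. The other items of $P$ are {\em released}: we remove them from the request $B$ and add $x_B$ to the rates of their singleton requests. The quantities $C_B$, $D_B$, and $d_j$ keep their original values. Each transfer with $y_{jk}>0$ is a request for item $j$ with rate $y_{jk}$. The requests for each item still have total rate $1$.

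In the {\em allocation phase}, we draw the clocks and treat the captured items as follows.
\begin{itemize}
\item Singleton requests, and requests of two small bidders, act as in Section \ref{sec:small}, with $T$ as in Lemma \ref{lem:golden}.
\item For each pair of large bidders, the items captured by its transfers form one bundle.
\item If a hybrid request has clock at most $\rho$, the items it captures form a (possibly empty) bundle. Every item of $P^*$ that it fails to capture leaves a {\em hole} in this bundle.
\item If a hybrid request has clock above $\rho$, the items it captures from $Q$ are set aside. The items it captures from $P^*$ become {\em spare} if the clock is at most $\rho+\ln2$, and are sold alone otherwise.
\end{itemize}
A hole or a spare item comes from an active item $j$ of a hybrid request, and so it has a share $d_j>0$. Its {\em size} is $d_j$ rounded down to an integer power of $1+\epsilon$. In the {\em repair phase}, the spare items of each large bidder are placed in the holes of the same bidder, using the next lemma. Unused spare items are sold alone. The {\em completion phase} applies Lemma \ref{lem:pairing} to the items set aside, all of which have small owners.

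\begin{lemma}\label{lem:repair}
Consider holes and spare items whose sizes are integer powers of $1+\epsilon$. Let $\eta\geq0$ be such that, for every interval $I$, the total size of the holes with size in $I$ exceeds the total size of the spare items with size in $I$ by at most $\eta$. In polynomial time, one can assign spare items to holes so that no hole is overfilled, and the total unfilled size is at most $(L+1)\eta$ plus $\epsilon$ times the total size of the holes.
\end{lemma}

\begin{proof}
First match holes to spare items of equal size for as long as possible, and discard the matched pairs. The hypothesis still holds. Each size now occurs only among holes or only among spare items, so the remaining holes of any one size have total size at most $\eta$.

Process the remaining holes in non-decreasing order of size. A hole of size $\sigma$ receives unused spare items of size at most $\epsilon\sigma$, one at a time, until their total exceeds $(1-\epsilon)\sigma$ or no such item is left. No hole is overfilled. Say that a hole {\em fails} if its total does not exceed $(1-\epsilon)\sigma$. A hole that does not fail has at most an $\epsilon$ fraction of its size unfilled.

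Suppose that some hole fails, and let $\sigma$ be the size of the last one that does. At that point, all spare items of size at most $\epsilon\sigma$ have been used, and all processed holes have size at most $\sigma$. By the hypothesis for $I=(0,\epsilon\sigma]$, the unfilled size of the processed holes is at most $\eta$ plus the total size of the holes with size in $(\epsilon\sigma,\sigma]$. This interval contains $L$ possible sizes, which gives the bound $(L+1)\eta$. None of the later holes fails.
\end{proof}

To apply Lemma \ref{lem:repair} with a small $\eta$, we need concentration. The captures of different items are dependent, but no single clock has much influence.

\begin{lemma}\label{lem:variance}
Let $F=\sum_jf_j(r_j,t_j)$, where the sum is over items with large owners and $0\leq f_j(r,t)\leq w_{jr}\leq\min\{a_j,W\}$ for all $r$ and $t$. If $x_r$ denotes the rate of request $r$, then
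$$\Var[F]\leq12W\sum_j\sum_{r\ni j}x_rw_{jr}.$$
\end{lemma}

\begin{pro}\end{pro}
\begin{proof}
We first show that, in every request, the items with large owners satisfy $\sum_j\min\{a_j,W\}\leq6W$. Only hybrid requests can contain more than one such item. All but at most one of the items of $P^*$ have $d_j=g_j>0$. For these, $\delta_j<g_j+\theta\leq2d_j$ and $c_j\leq b_j<3d_j$, so $a_j\leq5d_j$. The sum is therefore at most $5D_B+W\leq6W$.

Let $F^r=\sum_jf_j^r$ be the value of $F$ after the clock of $r$ is redrawn independently. The Efron--Stein inequality \cite[Theorem 3.1]{BLM13} states that $\Var[F]\leq\frac12\sum_r\E[(F-F^r)^2]$. Let $J_{jr}$ indicate that $r$ captures $j$ before or after the redrawing. The term of item $j$ can change only if $J_{jr}=1$. Hence
$$|F-F^r|\leq6W\qquad\mbox{and}\qquad|F-F^r|\leq\sum_{j\in r}(f_j+f_j^r)J_{jr}.$$
The two draws are exchangeable, so $\Var[F]\leq6W\sum_j\E\big[f_j\sum_{r\ni j}J_{jr}\big]$.

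Condition on the original clocks. For $r\neq r_j$, the event $J_{jr}=1$ requires the new clock to be below $t_j$, and this has probability at most $x_rt_j$. The conditional expectation of $\sum_{r\ni j}J_{jr}$ is thus at most $1+t_j$. Since $t_j$ has mean $1$ and is independent of $r_j$, we get $\E[f_j(1+t_j)]\leq2\sum_{r\ni j}x_rw_{jr}$.
\end{proof}

The {\em shortfall} of a hole is its share minus the total size of the spare items it receives.

\begin{lemma}\label{lem:shortfall}
The expected total shortfall of the holes is at most $3\epsilon\Gamma$.
\end{lemma}

\begin{proof}
Fix a large bidder $h$, and let $\mu_h=\sum x_BD_B$, where the sum is over her hybrid requests. Consider the pairs $(B,j)$ in which $B$ is one of these requests and $j$ is active in $B$. Each pair has a size, as defined above. Among the pairs of size at most $\sigma$, let $X(\sigma)$ be the total size of those for which the clock of $B$ is at most $\rho$. Let $Y(\sigma)$ be the total size of those for which $B$ captures $j$ by time $\rho+\ln2$. The pairs captured by time $\rho$ appear in both sums. Therefore $X(\sigma)-Y(\sigma)$ is the total size of the holes minus that of the spare items, counting sizes up to $\sigma$.

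A pair appears in $X$ with probability $1-e^{-\rho x_B}\leq\rho x_B$. By (\ref{eq:capture}), it appears in $Y$ with probability $x_B(1-e^{-\rho}/2)=\rho x_B$. So, in every interval of sizes, the expected excess of holes over spare items is at most $0$. It follows that Lemma \ref{lem:repair} applies with
$$\eta_h=2\max_\sigma|X(\sigma)-\E X(\sigma)|+2\max_\sigma|Y(\sigma)-\E Y(\sigma)|.$$

Both $X$ and $Y$ are non-decreasing in $\sigma$ and have expectations in $[0,\mu_h]$. By independence of the clocks, $\Var[X(\sigma)]\leq\sum x_BD_B^2\leq W\mu_h$. By Lemma \ref{lem:variance}, $\Var[Y(\sigma)]\leq12W\mu_h$. Let $Z$ stand for $X$ or $Y$. Cut $[0,\mu_h]$ into $N$ intervals of equal length, and group the finitely many possible sizes $\sigma$ according to the interval that contains $\E Z(\sigma)$. By monotonicity, the deviation $|Z(\sigma)-\E Z(\sigma)|$ at any member of a group exceeds the larger of the deviations at its first and last members by at most $\mu_h/N$. There are at most $2N$ first and last members. Bounding their maximum deviation by the square root of the sum of squares, we obtain
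$$\E\max_\sigma|Z(\sigma)-\E Z(\sigma)|\leq\frac{\mu_h}{N}+\sqrt{24NW\mu_h}.$$
By (\ref{eq:total}), $\sum_h\mu_h\leq\Gamma$. The Cauchy--Schwarz inequality and (\ref{eq:W}) now give
$$\sum_h\E[\eta_h]\leq\frac{4\Gamma}{N}+20\sqrt{NKW\Gamma}\leq\frac{24\Gamma}{N}=\frac{\epsilon\Gamma}{L+1}.$$

The share of a hole exceeds its size by at most an $\epsilon$ fraction of the share. By Lemma \ref{lem:repair}, the total shortfall is then at most $(L+1)\sum_h\eta_h$ plus $2\epsilon$ times the total share of the holes. The expectation of the latter total is at most $\sum_h\mu_h\leq\Gamma$.
\end{proof}

We can now evaluate the hybrid requests. The {\em credit} of such a request $B$ is the sum of
\begin{itemize}
\item the revenue of its bundle after the repair phase, plus the shortfall of its holes;
\item $b_j$ for each item that it captures after time $\rho+\ln2$ from $P^*$;
\item $a_j/2$ for each item that it sets aside; and
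\item $x_Bb_j$ for each released item $j$, which is the expected revenue due to the rate added to the singleton request of $j$.
\end{itemize}

\begin{lemma}\label{lem:hybrid}
The expected credit of a hybrid request $B$ is at least $\rho\,x_B(C_B+D_B)$.
\end{lemma}

\begin{proof}
Let $p=1-e^{-\rho}=2\rho-1$, and let $P'\subseteq P^*$ and $Q'\subseteq Q$ consist of the items that $B$ captures by time $\rho$. Suppose that the clock of $B$ is at most $\rho$, and let $\Delta$ be the shortfall of its holes. The small bidder values the repaired bundle at no less than $c(P'\cup Q')+d(Q')$. The large bidder owns the spare items, and her value for each of them is at least its size. So she values the bundle at no less than $c(P'\cup Q')+d(P^*)-\Delta$. Hence the revenue plus $\Delta$ is at least
$$c(P'\cup Q')+\min\{d(P^*),d(Q')\}\ \geq\ c(P'\cup Q')+\frac{d(P^*)\,d(Q')}{D_B},$$
where the fraction is again $0$ if $D_B=0$. If the clock exceeds $\rho$, the right-hand side is $0$, so the bound holds in this case too. By (\ref{eq:capture}), its expectation is $px_B\big(c(P^*)+c(Q)+d(P^*)\big)$.

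We now distribute the expected credit over the items of $B$, omitting the common factor $x_B$.
\begin{itemize}
\item An active item is captured by $B$ after time $\rho+\ln2$ with probability $(1-\rho)x_B$. It therefore contributes $pc_j+pd_j+(1-\rho)b_j\geq\rho c_j+pd_j$.
\item A released item contributes $b_j\geq\rho c_j+3(1-\rho)d_j\geq\rho c_j+pd_j$, because $\rho\leq4/5$.
\item An item of $Q$ contributes $pc_j+\frac{1-p}{2}a_j=pc_j+(1-\rho)a_j$. By (\ref{eq:shares}), this is at least $\rho c_j+(1-\rho)d_j$.
\end{itemize}
The sum is at least $\rho C_B+(p+1-\rho)D_B=\rho(C_B+D_B)$.
\end{proof}

It remains to account for the bundles of two large bidders.

\begin{lemma}\label{lem:large}
The expected total revenue of the bundles formed by transfers is at least
$$\sum_{(j,k)}v_{kj}y_{jk}+\sum_{\{h,k\}}z_{hk}-\epsilon\Gamma.$$
\end{lemma}

\begin{proof}
We apply (\ref{eq:R}) to each of these bundles. The cross values give the first sum in expectation. Fix a pair $h,k$ with $z=z_{hk}>0$, and let $G$ be the sum of $g_{jk}$ over the items $j\in M_h$ that are captured by the transfer $(j,k)$. Its mean $\mu$ is at least $z$. The heavy transfers have rate $0$ or $1$, so they contribute a constant to $G$. Lemma \ref{lem:variance}, applied to the other transfers, gives $\Var[G]\leq12W\mu$.

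The variable $G'=(z/\mu)G$ is at most $G$, has mean $z$, and has variance at most $12Wz$. Hence
$$\E[\max\{z-G,0\}]\leq\tfrac12\,\E|G'-z|\leq\sqrt{3Wz}.$$
The same holds for the other side, so the minimum in (\ref{eq:R}) has expectation at least $z-2\sqrt{3Wz}$. There are at most $K^2/2$ pairs. By the Cauchy--Schwarz inequality, (\ref{eq:total}), and (\ref{eq:W}), the total loss is at most $\sqrt{6K^2W\Gamma}=\Gamma\sqrt{6/N^3}\leq\epsilon\Gamma$.
\end{proof}

Putting the pieces together, we obtain our main result.

\begin{theorem}\label{thm:main}
For every fixed $\epsilon$, the algorithm runs in polynomial time and has expected revenue at least $(\rho-14\epsilon)\OPT$. In particular, the optimal bundling problem has a randomized polynomial-time $0.768$-approximation algorithm.
\end{theorem}

\begin{proof}
The singleton variables yield their full LP value in expectation. Lemma \ref{lem:golden} applies to the requests of two small bidders, since its proof only uses that every item has total rate $1$. As $\kappa>\rho$, these requests obtain at least a $\rho$ fraction of their LP value as credit. So do the hybrid requests, by Lemma \ref{lem:hybrid}. The transfers yield their LP value up to $\epsilon\Gamma$, by Lemma \ref{lem:large}.

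The credits overestimate the revenue in two ways. They include the shortfalls, whose expectation is at most $3\epsilon\Gamma$ by Lemma \ref{lem:shortfall}. They also ignore the loss in the completion phase, which is at most $W/2\leq\epsilon\Gamma$ by Lemma \ref{lem:pairing} and (\ref{eq:W}). Using Lemma \ref{lem:guess}, we conclude that the expected revenue is at least
$$\rho\Lambda-5\epsilon\Gamma\ \geq\ \rho\,\OPT-7\epsilon\Gamma\ \geq\ (\rho-14\epsilon)\OPT.$$
Since $\rho>0.768$, a sufficiently small constant $\epsilon$ gives the last claim.
\end{proof}

\section{Hardness of approximation} \label{sec:hard}

We finally show that the constant in Theorem \ref{thm:main} cannot be brought arbitrarily close to $1$. The reduction adapts the gadget that Chakrabarty and Goel \cite{CG10} designed for budgeted allocation. A budget is simulated by an item that only one bidder values.

We first express the revenue as an upper bound minus non-negative losses. For a bundling with properties P1 and P2, equation (\ref{eq:R}) shows that the revenue equals $\frac12\sum_j(a_j+b_j)$ minus the sum of
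\begin{itemize}
\item $(a_j-b_j)/2$ for each singleton $\{j\}$;
\item $(b_j-c_j)/2$ for each item $j$ of a two-sided bundle; and
\item $|\delta(P)-\delta(Q)|/2$ for each two-sided bundle $P\cup Q$.
\end{itemize}

\begin{theorem}\label{thm:hard}
It is NP-hard to approximate the optimal bundling problem within any constant ratio greater than $53/54$.
\end{theorem}

\begin{proof}
H{\aa}stad \cite{H01} proved the following for every $\epsilon>0$. Given $\nu$ linear equations modulo $2$, each with exactly three variables, it is NP-hard to distinguish the case where some assignment satisfies at least $(1-\epsilon)\nu$ equations from the case where none satisfies more than $(1/2+\epsilon)\nu$.

Let $n_u\geq1$ be the number of equations that contain the variable $u$, so that $\sum_un_u=3\nu$. We create a bidder $*$ and two bidders $(u,0)$ and $(u,1)$ for each variable. The items are as follows, and all values not mentioned are $0$.
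\begin{itemize}
\item Each bidder $(u,\tau)$ has a {\em budget item}, which she values at $4n_u$.
\item Each variable $u$ has a {\em switch item}. Bidder $*$ values it at $11n_u/2$, and the bidders $(u,0)$ and $(u,1)$ value it at $3n_u/2$.
\item For each equation, and each of the four assignments $\alpha$ to its variables that satisfy it, there are three {\em equation items}. Bidder $*$ values each of them at $2$, and the three bidders $(u,\alpha(u))$ value each of them at $1$.
\end{itemize}
The three kinds of items contribute $12\nu$, $10.5\nu$, and $18\nu$ to $\frac12\sum_j(a_j+b_j)$, for a total of $40.5\nu$.

\paragraph{Case I:} An assignment $\phi$ satisfies at least $(1-\epsilon)\nu$ equations. Bundle the switch item of $u$ with the budget item of $(u,1-\phi(u))$. This bidder and bidder $*$ both value the bundle at $11n_u/2$, so these bundles raise $16.5\nu$ in total.

Consider an equation satisfied by $\phi$. One of its satisfying assignments agrees with $\phi$ on all three variables. For each of its variables $u$, one more agrees with $\phi$ only on $u$. We give bidder $(u,\phi(u))$ one item of the former and the three items of the latter, and we bundle all the items she is given with her budget item. If $u$ appears in $n'_u$ satisfied equations, bidder $*$ values this bundle at $8n'_u$, and bidder $(u,\phi(u))$ values it at $4n_u+4n'_u\geq8n'_u$. These bundles raise at least $24(1-\epsilon)\nu$. Hence $\OPT\geq(40.5-24\epsilon)\nu$.

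\paragraph{Case II:} No assignment satisfies more than $(1/2+\epsilon)\nu$ equations. Take an optimal bundling with properties P1 and P2. Call a variable $u$ {\em settled} if its switch item is bundled with the budget item of $(u,\tau)$ for some $\tau$, and then put $\phi(u)=1-\tau$. The switch item of an unsettled variable is either a singleton or has cross value $0$. In both cases it causes a loss of at least $3n_u/4$.

Consider an equation whose variables are all settled and which $\phi$ violates. Flipping the three variables gives a satisfying assignment. Apart from $*$, its three items are valued only by bidders of the form $(u,1-\phi(u))$. Each of these items causes a loss of at least $1/2$. This is immediate if it is a singleton or has cross value $0$. Otherwise, it lies in the bundle that contains the switch item of such a variable $u$ and the budget item of $(u,1-\phi(u))$. These two items have the same gap $4n_u$, and the budget item is the only item on its side. So each equation item of cross value $1$ in this bundle adds $1$ to $|\delta(P)-\delta(Q)|$.

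Let $\nu_1$ be the number of equations just considered, and let $\nu_2$ be the number of equations with an unsettled variable. The losses counted above are distinct, and they sum to at least $\frac32\nu_1+\frac34\nu_2$. If we extend $\phi$ to the unsettled variables uniformly at random, the expected number of violated equations is $\nu_1+\nu_2/2$. This number is at least $(1/2-\epsilon)\nu$. Hence $\OPT\leq(39.75+1.5\epsilon)\nu$.

\medskip
As $\epsilon$ tends to $0$, the ratio of the two bounds tends to $39.75/40.5=53/54$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV18}
F. Abed, I. Caragiannis, and A. A. Voudouris. Near-optimal asymmetric binary matrix partitions. {\em Algorithmica}, 80(1), pages 48--72, 2018. arXiv:1407.8170.

\bibitem{AFGT13}
N. Alon, M. Feldman, I. Gamzu, and M. Tennenholtz. The asymmetric matrix partition problem. In {\em Proceedings of the 9th Conference on Web and Internet Economics (WINE)}, pages 1--14, 2013.

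\bibitem{BBX18}
A. Badanidiyuru, K. Bhawalkar, and H. Xu. Targeting and signaling in ad auctions. In {\em Proceedings of the 29th ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2018.

\bibitem{BLM13}
S. Boucheron, G. Lugosi, and P. Massart. {\em Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, 2013.

\bibitem{BNS13}
N. Buchbinder, J. Naor, and R. Schwartz. Simplex partitioning via exponential clocks and the multiway cut problem. In {\em Proceedings of the 45th ACM Symposium on Theory of Computing (STOC)}, pages 535--544, 2013.

\bibitem{CG10}
D. Chakrabarty and G. Goel. On the approximability of budgeted allocations and improved lower bounds for submodular welfare maximization and GAP. {\em SIAM Journal on Computing}, 39(6), pages 2189--2211, 2010.

\bibitem{DIR14}
S. Dughmi, N. Immorlica, and A. Roth. Constrained signaling in auction design. In {\em Proceedings of the 25th ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2014.

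\bibitem{EFGPT12}
Y. Emek, M. Feldman, I. Gamzu, R. Paes Leme, and M. Tennenholtz. Signaling schemes for revenue maximization. In {\em Proceedings of the 13th ACM Conference on Electronic Commerce (EC)}, pages 514--531, 2012.

\bibitem{FTW14}
M. Feldman, M. Tennenholtz, and O. Weinstein. Distributed signaling games. arXiv:1404.2861, 2014.

\bibitem{GNS07}
A. Ghosh, H. Nazerzadeh, and M. Sundararajan. Computing optimal bundles for sponsored search. In {\em Proceedings of the 3rd International Workshop on Internet and Network Economics (WINE)}, pages 576--583, 2007.

\bibitem{GLS88}
M. Gr\"otschel, L. Lov\'asz, and A. Schrijver. {\em Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{H01}
J. H{\aa}stad. Some optimal inapproximability results. {\em Journal of the ACM}, 48(4), pages 798--859, 2001.

\bibitem{KT02}
J. Kleinberg and \'E. Tardos. Approximation algorithms for classification problems with pairwise relationships: Metric labeling and Markov random fields. {\em Journal of the ACM}, 49(5), pages 616--639, 2002.

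\bibitem{LM10}
J. Levin and P. Milgrom. Online advertising: Heterogeneity and conflation in market design. {\em American Economic Review}, 100, pages 603--607, 2010.

\bibitem{MS12}
P. B. Miltersen and O. Sheffet. Send mixed signals: Earn more, work less. In {\em Proceedings of the 13th ACM Conference on Electronic Commerce (EC)}, pages 234--247, 2012.

\bibitem{P83}
T. R. Palfrey. Bundling decisions by a multiproduct monopolist with incomplete information. {\em Econometrica}, 51, pages 463--483, 1983.

\end{thebibliography}
\end{document}
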